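\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bzed}{\mathbf{0}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\ext}{\mathbf{Ext}}

\begin{document}

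\title[Momentum Dissipation at a Smooth Wall]{Inertial Momentum Dissipation at a Smooth Wall: A Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Euler flows around a smooth body that arise in the zero-viscosity limit. The main theorem of Quan and Eyink on such flows assumes that the velocity is bounded near the wall and that its normal component vanishes uniformly there. It concludes that the skin friction is zero and that the wall pressure is the limit of the interior pressure. We give a short proof, under the same hypotheses and for the wall stress that they construct, by extending the flow by zero into the body. The wall stress is then the residual of the momentum equation, and it has no tangential part because it is a limit of fields normal to the wall. To identify this stress with the limit of the Navier--Stokes stresses, the original argument uses a property that its hypotheses do not imply: kinetic energy must not concentrate at the wall. We prove the identification under that condition, and we show by a flow around a torus that it can fail otherwise.
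\end{abstract}
\maketitle

\section{Introduction}

Whether a fluid of vanishingly small viscosity can still lose momentum to a wall by friction is a question that goes back to Taylor \cite{Taylor}. It is the counterpart for momentum of Onsager's question about energy \cite{Onsager}, which Duchon \& Robert \cite{DR} cast as a local balance of distributions, and which Bardos \& Titi \cite{BT} and Drivas \& Nguyen \cite{DN} took up in domains with walls. Quan \& Eyink \cite{QE} carried this analysis over to momentum. They attached a skin friction and a wall pressure to an inviscid limit, matched both to the flux of momentum toward the wall, and gave conditions under which the skin friction vanishes. Their work is reviewed, with some expository simplifications, in \cite{Eyink}, and it is applied to the d'Alembert paradox in \cite{QE2,QE3}. Our purpose is to give a short proof of their main result, \cite[Theorem 3]{QE}, and to correct one claim that accompanies it.

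Let $B\subset\R^3$ be a compact body with $C^\infty$ boundary, not necessarily connected. Let $\Omega=\R^3\setminus B$, and let $\bn$ be the unit normal pointing into $\Omega$. We write $d$ for the signed distance to $\partial B$, positive in $\Omega$, and set
\[
\Omega_\delta=\{0<d<\delta\},\qquad Q_\delta=\Omega_\delta\times(0,T),\qquad \Sigma=\partial B\times(0,T).
\]
For $\nu>0$, let $(\bu^\nu,p^\nu)$ be a strong solution of
\begin{equation}\label{NS}
\begin{gathered}
\partial_t\bu^\nu+\nabla\cdot(\bu^\nu\otimes\bu^\nu+p^\nu\mathbf I)=\nu\Delta\bu^\nu,\qquad \nabla\cdot\bu^\nu=0\quad\text{in }\Omega\times(0,T),\\
\bu^\nu|_{\Sigma}=\bzed,\qquad \bu^\nu\to\mathbf V\ \text{ as }|\bx|\to\infty .
\end{gathered}
\end{equation}
All we need from the word ``strong'' is that $\bu^\nu$, $\partial_t\bu^\nu$, $\nabla\bu^\nu$, $\nabla^2\bu^\nu$, $p^\nu$ and $\nabla p^\nu$ lie in $L^2_{\rm loc}(\bar\Omega\times(0,T))$. The stress on the wall is
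\[
\bsig^\nu_w=\btau^\nu_w-p^\nu_w\bn,\qquad \btau^\nu_w=\nu\,\partial_n\bu^\nu|_\Sigma,\qquad p^\nu_w=p^\nu|_\Sigma .
\]
The skin friction $\btau_w^\nu$ is tangential, because $\bn\cdot\partial_n\bu^\nu=\nabla\cdot\bu^\nu=0$ on a no-slip wall. The standing hypotheses of \cite{QE} are that, as $\nu\to0$,
\begin{equation}\label{conv}
\bu^\nu\to\bu\ \text{ in }L^2(0,T;L^2_{\rm loc}(\Omega)),\qquad
p^\nu\to p\ \text{ in }L^1(0,T;L^1_{\rm loc}(\Omega)),
\end{equation}
and that, for some $\epsilon>0$,
\begin{equation}\label{bound}
\sup_{\nu}\big(\norm{\bu^\nu}_{L^2(Q_\epsilon)}+\norm{p^\nu}_{L^1(Q_\epsilon)}\big)<\infty .
\end{equation}

\emph{We extend $\bu$ and $p$ by zero into the body}, and put $\bT=\bu\otimes\bu$ and $\bF=\bT+p\mathbf I$. We can then work with ordinary distributions, in $\cD'=\cD'(\R^3\times(0,T))$. A distribution $\bsig$ on $\Sigma$ gives an element $\bsig\delta_\Sigma$ of $\cD'$ by the rule $\langle\bsig\delta_\Sigma,\bphi\rangle=\langle\bsig,\bphi|_\Sigma\rangle$.

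The momentum flux is defined as in \cite{QE}, with the windows of \cite{BT,DN}. Let $\bar f_\ell$ be the spatial mollification of $f$ by a standard kernel supported in the ball of radius $\ell$. For $0<\ell<h$, let $\eta_{h,\ell}=\theta_{h,\ell}(d)$, where $\theta_{h,\ell}$ is smooth, equals $0$ on $(-\infty,h]$ and $1$ on $[h+\ell,\infty)$, and satisfies $0\le\theta_{h,\ell}'\le C/\ell$. The flux toward the wall at distance $h$ is $-\bar\bF_\ell\nabla\eta_{h,\ell}$. Limits $h,\ell\to0$ are subject only to $0<\ell<h$.

The first result constructs the wall stress. It corresponds to Theorems 1 and 2 of \cite{QE}.

\begin{theorem}\label{thm1}
Assume \eqref{conv} and \eqref{bound}. Then $(\bu,p)$ is a weak Euler solution in $\Omega\times(0,T)$, and there is a unique $\bsig_w\in\cD'(\Sigma;\R^3)$ such that
\begin{equation}\label{stress}
-\bsig_w\delta_\Sigma=\partial_t\bu+\nabla\cdot\bF=\lim_{h,\ell\to0}\bar\bF_\ell\nabla\eta_{h,\ell}\quad\text{in }\cD'.
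\end{equation}
If moreover kinetic energy does not concentrate at the wall, in the sense that
\begin{equation}\label{NC}
\bu^\nu\to\bu\quad\text{in }L^2_{\rm loc}(\bar\Omega\times(0,T)),
\end{equation}
then $\bsig^\nu_w\to\bsig_w$ in $\cD'(\Sigma;\R^3)$.
\end{theorem}

We decompose $\bsig_w=\btau_w-p_w\bn$ with $\bn\cdot\btau_w=0$. The last assertion then says that $\btau^\nu_w\to\btau_w$ and $p^\nu_w\to p_w$.

\begin{remark}\label{rem:def}
The first equality in \eqref{stress} reads
\begin{equation}\label{def}
\langle\btau_w-p_w\bn,\bphi|_\Sigma\rangle=\int_0^T\!\!\int_\Omega(\bu\cdot\partial_t\bphi+\bF:\nabla\bphi)\,dV\,dt .
\end{equation}
This is the formula by which $\btau_w$ and $p_w\bn$ are defined in \cite[\S3.1, \S3.3]{QE}, up to a misprinted sign in \S3.1. Our distributions are therefore theirs. It is also the usual definition of the normal trace of a divergence-measure field, for which recovery of the trace from thin layers is a familiar idea; see \cite{CF,Sil,CCT,CDIN}. We use no result of that theory.
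\end{remark}

\begin{remark}\label{rem:gap}
In \cite{QE}, the convergence $\bsig_w^\nu\to\bsig_w$ is claimed without \eqref{NC}. Lemma 1 there asserts that interior convergence and a near-wall $L^r$ bound give convergence against test functions that do not vanish on the wall. This is true for $r>1$ but false for $r=1$, as the functions $\nu^{-1}\mathbf 1_{\Omega_\nu}$ show, and it is applied with $r=1$ to $\bu^\nu\otimes\bu^\nu$ and to $p^\nu$. Its conclusion for $\bu^\nu\otimes\bu^\nu$ is equivalent to \eqref{NC}, so we assume nothing that the original proof does not use. For the pressure we need no extra condition. By H\"older's inequality, \eqref{NC} holds whenever $\bu^\nu$ is bounded in $L^2(0,T;L^r(\Omega_\epsilon))$ for some $r>2$. This covers the setting of \cite[Theorem 1]{QE3}.
\end{remark}

We now state the main theorem. Its hypotheses are exactly those of \cite[Theorem 3]{QE}; in particular, \eqref{NC} is not among them.

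\begin{theorem}\label{thm2}
Assume \eqref{conv} and \eqref{bound}, and suppose that
\begin{equation}\label{wall}
\bu\in L^2(0,T;L^\infty(\Omega_\epsilon)),\qquad
\lim_{\delta\to0}\norm{\bn\cdot\bu}_{L^2(0,T;L^\infty(\Omega_\delta))}=0,
\end{equation}
where $\bn=\nabla d$ near the wall. Then $\btau_w=\bzed$ and, as $h,\ell\to0$,
\[
\bar\bT_\ell\nabla\eta_{h,\ell}\to\bzed\ \text{ in }L^1(\R^3\times(0,T)),\qquad
\bar p_\ell\nabla\eta_{h,\ell}\to p_w\bn\,\delta_\Sigma\ \text{ in }\cD'.
\]
\end{theorem}

\begin{remark}
The conclusions in \cite{QE} are phrased with operators $\ext$ that extend a tangential or normal test field $\bpsi$ on $\Sigma$ to the restriction of a field in $C_c^\infty(\R^3\times(0,T))$. By definition, $\langle\ext^*\mathbf J,\bpsi\rangle=\langle\mathbf J,\ext\,\bpsi\rangle$. Testing the limits in Theorem \ref{thm2} against $\ext\,\bpsi$ gives the two formulas of \cite[Theorem 3]{QE},
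\begin{equation}\label{QEform}
-\lim_{h,\ell\to0}\ext^*(\bar\bT_\ell\nabla\eta_{h,\ell})=\btau_w=\bzed,\qquad
\lim_{h,\ell\to0}\ext^*(\bar p_\ell\nabla\eta_{h,\ell})=p_w\bn,
\end{equation}
for all tangential and all normal extension operators, respectively. The restriction in \cite{QE} to ``natural'' tangential extensions is not needed.
\end{remark}

\begin{remark}
The original proof constructs the two components of the stress separately, as sections of two bundles, and matches each with a flux. It obtains independence of the extension from the viscous limit, and it removes the pressure from the tangential flux by a further estimate. Here there is one distribution, and the flux converges to it because differentiation is continuous in $\cD'$. The skin friction then vanishes because $\bar p_\ell\nabla\eta_{h,\ell}$ is parallel to $\bn$. We retain from \cite{QE} the windowed balance \eqref{window} and the advective estimate \eqref{adv}, whose idea is due to \cite{DN}. The whole proof of Theorem \ref{thm2} consists of Sections \ref{sec:prelim}, \ref{sec:flux}, \ref{sec:layer} and \ref{sec:main}.
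\end{remark}

Our last result shows that \eqref{NC} cannot be deleted from Theorem \ref{thm1}. It is not used in the proofs of the first two theorems.

\begin{theorem}\label{thm3}
Let $0<T<\infty$ and $\mathbf V=\bzed$. There are a smooth solid torus $B$ and solutions $(\bu^\nu,p^\nu)_{\nu>0}$ of \eqref{NS}, smooth on $\bar\Omega\times(0,T)$ and with uniformly bounded kinetic energy, such that \eqref{conv} and \eqref{bound} hold with $\bu=\bzed$ and $p=0$, while
\[
p^\nu_w\to-1\quad\text{in }L^2(\Sigma).
\]
\end{theorem}

\begin{remark}
In this example a thin, fast jet winds around the body, and centrifugal force sustains a pressure drop across it. Its energy concentrates at the wall, in the sense of DiPerna \& Majda \cite{DM}. All hypotheses of Theorem \ref{thm2} hold, and the pressure flux is identically zero. Thus, if $p_w$ in \eqref{QEform} is read as $\lim p_w^\nu$ rather than as the distribution \eqref{def}, then \cite[Theorem 3]{QE} is false as stated. On that reading we prove it under the additional condition \eqref{NC}. Without \eqref{NC}, the total force and torque on the body still converge to those of $\bsig_w$ (Section \ref{sec:visc}). We do not know whether \eqref{conv}, \eqref{bound} and \eqref{wall} alone imply $\btau^\nu_w\to\bzed$.
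\end{remark}

\section{Preliminaries}\label{sec:prelim}

Decrease $\epsilon$ so that $d$ and the nearest-point projection $\pi$ onto $\partial B$ are smooth on the collar $\{|d|\le\epsilon\}$, and put $\bn=\nabla d$ there. We always take $3h<\epsilon$. Since the shell $\{h\le d\le h+\ell\}$ has volume at most $C\ell$,
\begin{equation}\label{eta}
\nabla\eta_{h,\ell}=\theta'_{h,\ell}(d)\,\bn,\qquad \int|\nabla\eta_{h,\ell}|\,dV\le C .
\end{equation}
Fix $\kappa\in C_c^\infty(-\epsilon,\epsilon)$ equal to $1$ near $0$. A test field $\bpsi$ on $\Sigma$ has the extension
\[
\tilde\bpsi(\bx,t)=\kappa(d(\bx))\,\bpsi(\pi(\bx),t),\qquad \norm{\tilde\bpsi}_{C^1}\le C\norm{\bpsi}_{C^1}.
\]
Finally, \eqref{conv}, \eqref{bound} and Fatou's lemma give $\bu\in L^2(Q_\epsilon)$ and $p\in L^1(Q_\epsilon)$. Hence $\bu$ and $\bF$ are locally integrable on $\R^3\times(0,T)$.

\section{Proof of Theorem 1}

\subsection{Convergence of the flux}\label{sec:flux}
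By \eqref{conv}, we may pass to the limit in \eqref{NS} against test functions supported in $\Omega\times(0,T)$. So $(\bu,p)$ is a weak Euler solution, and the distribution
\[
\bS=\partial_t\bu+\nabla\cdot\bF\in\cD'
\]
is supported on $\Sigma$. Its mollification $\bar\bS_\ell$ is supported in $\{|d|\le\ell\}$, and $\ell<h$. Therefore $\eta_{h,\ell}\bar\bS_\ell=\bzed$, that is,
\begin{equation}\label{window}
\bar\bF_\ell\nabla\eta_{h,\ell}=\partial_t(\eta_{h,\ell}\bar\bu_\ell)+\nabla\cdot(\eta_{h,\ell}\bar\bF_\ell).
\end{equation}
Both $f=\bu$ and $f=\bF$ are locally integrable and vanish in $B$, so
\[
|\eta_{h,\ell}\bar f_\ell-f|\le|\bar f_\ell-f|+(1-\eta_{h,\ell})|f|\to0\quad\text{in }L^1_{\rm loc}(\R^3\times(0,T)).
\]
Hence the right side of \eqref{window} tends to $\bS$ in $\cD'$.

\subsection{The wall stress $\bsig_w$}\label{sec:layer}
If a test field $\bphi$ vanishes on $\Sigma$, then $|\bphi|\le C|d|$, and so $|\bphi||\nabla\eta_{h,h/2}|\le C$. Taking $\ell=h/2$ in the limit just proved, we get
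\[
|\langle\bS,\bphi\rangle|=\lim_{h\to0}|\langle\bar\bF_{h/2}\nabla\eta_{h,h/2},\bphi\rangle|\le C\lim_{h\to0}\norm{\bF}_{L^1(Q_{2h})}=0 .
\]
Thus $\langle\bS,\bphi\rangle$ depends only on $\bphi|_\Sigma$. It follows that $\langle\bsig_w,\bpsi\rangle=-\langle\bS,\tilde\bpsi\rangle$ defines the unique distribution on $\Sigma$ with $\bS=-\bsig_w\delta_\Sigma$. This proves \eqref{stress}.

\subsection{Convergence of $\bsig_w^\nu$ to $\bsig_w$}\label{sec:visc}
As with Kato's boundary corrector \cite{Kato}, we control the pressure through the divergence of the test field. Given $\bpsi$, let
\[
\bphi=\tilde\bpsi-d\,(\nabla\cdot\tilde\bpsi)\,\bn .
\]
Then $\bphi=\bpsi$ and $\nabla\cdot\bphi=0$ on $\Sigma$, so that $|\nabla\cdot\bphi|\le C|d|$. Multiply \eqref{NS} by $\bphi$, integrate by parts using $\bu^\nu|_\Sigma=\bzed$, and subtract \eqref{def}:
\begin{align*}
\langle\bsig_w^\nu-\bsig_w,\bpsi\rangle=\int_0^T\!\!\int_\Omega\big[&(\bu^\nu-\bu)\cdot\partial_t\bphi+(p^\nu-p)\nabla\cdot\bphi\\
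&+\nu\,\bu^\nu\cdot\Delta\bphi+(\bu^\nu\otimes\bu^\nu-\bT):\nabla\bphi\big]\,dV\,dt .
\end{align*}
By \eqref{bound}, the integrals of the first two terms over $Q_\delta$ are $O(\delta^{1/2})$ and $O(\delta)$, uniformly in $\nu$. By \eqref{conv}, their integrals outside $Q_\delta$ tend to zero for each $\delta$. The third term contributes $O(\nu)$. Therefore, under \eqref{conv} and \eqref{bound} alone,
\begin{equation}\label{defect}
\langle\bsig_w^\nu-\bsig_w,\bpsi\rangle=\int_0^T\!\!\int_\Omega(\bu^\nu\otimes\bu^\nu-\bu\otimes\bu):\nabla\bphi\,dV\,dt+o(1).
\end{equation}
Under \eqref{NC} the right side tends to zero. \qed

\medskip
Formula \eqref{defect} holds for any extension $\bphi$ whose divergence vanishes on $\Sigma$. One such field is $\bphi=\kappa(d)(\mathbf a(t)+\mathbf b(t)\times\bx)$, with $\mathbf a,\mathbf b\in C_c^\infty(0,T)$. Its gradient is antisymmetric near the wall, so the integral in \eqref{defect} tends to zero by \eqref{conv}. This is the convergence of force and torque mentioned in the introduction.

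\section{Proof of Theorem 2}\label{sec:main}

Let $M(t)=\norm{\bu(t)}_{L^\infty(\Omega_\epsilon)}$ and $m_h(t)=\norm{\bn\cdot\bu(t)}_{L^\infty(\Omega_{3h})}$. If $h\le d(\bx)\le h+\ell$ and $|\by-\bx|\le\ell$, then $\by\in\Omega_{3h}$ and $|\bn(\bx)-\bn(\by)|\le C\ell$. Hence $|\bT(\by,t)\bn(\bx)|\le M(m_h+C\ell M)$ for almost all such $\by$ and almost all $t$. Averaging over $\by$, and using \eqref{eta} and \eqref{wall}, we obtain
\begin{equation}\label{adv}
\norm{\bar\bT_\ell\nabla\eta_{h,\ell}}_{L^1}\le C\norm{M}_{L^2(0,T)}\big(\norm{m_h}_{L^2(0,T)}+\ell\norm{M}_{L^2(0,T)}\big)\to0 .
\end{equation}
Only the pressure now remains in \eqref{stress}:
\[
\bar p_\ell\nabla\eta_{h,\ell}\to(p_w\bn-\btau_w)\,\delta_\Sigma\quad\text{in }\cD'.
\]
The left side is parallel to $\bn$, which is smooth on the collar. Taking the cross product with $\bn$ gives $\bn\times\btau_w=\bzed$. Since also $\bn\cdot\btau_w=0$, we conclude that $\btau_w=\bzed$. \qed

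\section{Proof of Theorem 3}

Here $\norm{\cdot}$ is the norm of $L^2(\Omega)$ and $\mathbb P$ is the Leray projection. We use two published results.

\smallskip
(G) \emph{Gavrilov's flow} \cite[Lemma 4 and \S3]{Gav}. Near a circle about the axis of symmetry there is a smooth axisymmetric function $\Pi$ which, in a meridional half-plane, has a nondegenerate minimum $0$ at the circle. There is also an axisymmetric field $\bW$, smooth in this neighborhood except on the circle, such that
\[
\bW\cdot\nabla\bW+\nabla\Pi=\bzed,\qquad\nabla\cdot\bW=0,\qquad\bW\cdot\nabla\Pi=0 .
\]

(H) \emph{Local strong solutions} (\cite{Hey}; \cite[Chapters III and V]{Sohr}). In a smooth exterior domain, divergence-free data in $H^1_0$ generate a unique local solution of \eqref{NS}, with $\mathbf V=\bzed$, in the class $C_tH^1_0\cap L^2_tH^2\cap H^1_tL^2$. It is smooth up to the wall for $t>0$, and it continues as long as its $H^1$ norm stays bounded. Moreover, every divergence-free $\bv\in H^2\cap H^1_0$ satisfies $\norm{\bv}_{H^2}\le C(\norm{\mathbb P\Delta\bv}+\norm{\bv}_{H^1})$.

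\subsection{Steady jets along a torus}
Fix $c>0$ small. By the Morse lemma, $B=\{\Pi\le c\}$ is a smooth solid torus, and $A=\{c<\Pi<3c\}$ is a smooth shell whose closure avoids the axis and the critical points of $\Pi$. For $k\ge1$ choose $\phi_k\in C_c^\infty(c,c+c/k)$ with $\int\phi_k^2=1$. Following the localization in \cite{Gav}, set
\[
\bU_k=\phi_k(\Pi)\,\bW,\qquad P_k=-\int_\Pi^\infty\phi_k(\lambda)^2\,d\lambda
\]
on $\bar A$, and extend both by zero to the rest of $\Omega$. Since $\bW\cdot\nabla\Pi=0$, we have $\nabla\cdot\bU_k=0$ and $\bU_k\cdot\nabla\bU_k=-\phi_k(\Pi)^2\nabla\Pi=-\nabla P_k$. Thus $\bU_k\in C_c^\infty(\Omega)$ is a steady Euler flow. The supports of $\bU_k$ and $P_k$ shrink to $\partial B$, and
\begin{equation}\label{jets}
\sup_k\norm{\bU_k}<\infty,\qquad|P_k|\le1,\qquad P_k|_{\partial B}=-1,
\end{equation}
where the first bound follows from the coarea formula.

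\subsection{Proof of a lemma}
Each jet persists at small viscosity. To show this, we use that axisymmetric fields obey two-dimensional inequalities away from the axis, as in Ladyzhenskaya \cite{Lad}. Away from the body we use a local short-time estimate, in the spirit of Jia \& \v Sver\'ak \cite{JS}.

\begin{lemma}\label{lem}
For each $k$ there are $\nu_k,C_k>0$ such that, for $\nu\le\nu_k$, the solution with initial velocity $\bU_k$ exists on $[0,T]$ and
\[
\sup_{t\le T}\norm{\bu^\nu-\bU_k}^2+\int_0^T\norm{\nabla(p^\nu-P_k)}^2\,dt\le C_k\nu .
\]
\end{lemma}

\begin{proof}
We drop the index $k$. Constants may depend on $k$ and $T$, but not on $\nu\le1$. Write $\bu^\nu=\bU+\nu\bv$ and $p^\nu=P+\nu^2q$, and use the time $s=\nu t$. Then $\bv(0)=\bzed$ and
\begin{equation}\label{veq}
\partial_s\bv+\bv\cdot\nabla\bv+\nabla q-\Delta\bv=\bff:=\nu^{-1}(\Delta\bU-\bU\cdot\nabla\bv-\bv\cdot\nabla\bU).
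\end{equation}
We estimate $\bv$ for $s\le\nu T$ within its interval of existence. By uniqueness it is axisymmetric. Whenever $|g|$ is axisymmetric, Ladyzhenskaya's inequality on the meridional section of $A$ gives
\begin{equation}\label{2D}
\norm{g}^2_{L^4(A)}\le C\norm{g}\,\norm{g}_{H^1}.
\end{equation}

\emph{Energy.} Testing \eqref{veq} with $\bv$ gives $\frac{d}{ds}\norm{\bv}^2+2\norm{\nabla\bv}^2\le C\nu^{-1}(1+\norm{\bv}^2)$. Put $a=1+\norm{\nabla\bv}^2$. Since $s\le\nu T$, Gronwall's inequality yields
\begin{equation}\label{energy}
\norm{\bv}\le C,\qquad\int a\,ds\le C .
\end{equation}

\emph{Vorticity away from the body.} Let $O=\Omega\setminus\bar A$. Choose a smooth axisymmetric $\chi$ that equals $0$ on $\{\Pi\le2c\}$ and $1$ on $O$. Put $\bzeta=\nabla\times\bv$, $\bz=\chi\bzeta$ and $y=1+\norm{\bz}^2$. The curl and divergence of $\chi\bv$ have $L^2(\R^3)$ norms at most $Cy^{1/2}$. The same is then true of its gradient, so by Sobolev's inequality
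\begin{equation}\label{outer}
\norm{\nabla\bv}_{L^2(O)}+\norm{\bv}_{L^6(O)}\le Cy^{1/2}.
\end{equation}
Test the curl of \eqref{veq} with $\chi^2\bzeta$. Since $\bff$ vanishes near the support of $\chi$,
\begin{align*}
\tfrac12y'+\norm{\nabla\bz}^2
&=\int_\Omega\big[|\nabla\chi|^2|\bzeta|^2+(\bv\cdot\nabla\chi)\,\bzeta\cdot\bz+(\bz\cdot\nabla\bv)\cdot\bz\big]\,dV\\
&\le Ca+C\int_A|\nabla\bv|\,(|\bv|^2+|\bz|^2)\,dV+\int_O|\nabla\bv|\,|\bz|^2\,dV\\
&\le Ca+Ca^{1/2}y^{1/2}\norm{\bz}_{H^1}+Cy^{3/4}\norm{\nabla\bz}^{3/2}.
\end{align*}
On $A$ we used \eqref{2D} and \eqref{energy}. On $O$ we used \eqref{outer} and $\norm{\bz}_{L^4}^2\le C\norm{\bz}^{1/2}\norm{\nabla\bz}^{3/2}$. Young's inequality now gives $y'\le C(a+y^2)y$, with $y(0)=1$. By \eqref{energy}, there is a constant $K$ such that $y\le K$ as long as $\int_0^sy^2\le1$. If $\nu TK^2<1$, which we assume from now on, then $y\le K$ throughout, by continuity.

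\emph{The $H^1$ bound.} By \eqref{2D}, \eqref{outer} and $\norm{\nabla\bv}_{L^3}^2\le C\norm{\nabla\bv}\norm{\bv}_{H^2}$,
\[
\norm{\bv\cdot\nabla\bv}^2\le\norm{\bv}^2_{L^4(A)}\norm{\nabla\bv}^2_{L^4(A)}+\norm{\bv}^2_{L^6(O)}\norm{\nabla\bv}^2_{L^3}\le Ca\norm{\bv}_{H^2}.
\]
Also $\norm{\bff}^2\le C\nu^{-2}a$. Testing \eqref{veq} with $-\mathbb P\Delta\bv$ gives $a'+\norm{\mathbb P\Delta\bv}^2\le\norm{\bff-\bv\cdot\nabla\bv}^2$. Hence, by the estimate in (H) and Young's inequality,
\[
a'+C^{-1}\norm{\bv}^2_{H^2}\le Ca\,(a+\nu^{-2}).
\]
Gronwall's inequality for $a+\nu^{-2}$, together with \eqref{energy}, gives
\[
\sup a+\int\norm{\bv}_{H^2}^2\,ds\le C\nu^{-2}.
\]
The solution therefore exists up to $s=\nu T$.

\emph{Pressure.} Since $\nabla q=(I-\mathbb P)(\Delta\bv+\bff-\bv\cdot\nabla\bv)$, we have
\[
\norm{\nabla q}^2\le C\norm{\bv}_{H^2}^2+Ca(a+\nu^{-2}).
\]
Consequently
\[
\int_0^T\norm{\nabla(p^\nu-P)}^2\,dt=\nu^3\int_0^{\nu T}\norm{\nabla q}^2\,ds\le C\nu .
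\]
Finally, $\norm{\bu^\nu-\bU}\le C\nu$ by \eqref{energy}.
\end{proof}

\subsection{Proof of Theorem 3}
Decrease the numbers $\nu_k$ so that they tend to zero strictly monotonically and $C_k\nu_k\le1/k$. For $\nu_{k+1}<\nu\le\nu_k$, take the solution of Lemma \ref{lem} with initial velocity $\bU_k$, and normalize its pressure so that $p^\nu-P_k$ has mean zero on $A$ at each time. For $\nu>\nu_1$, take the zero solution.

As $\nu\to0$, we have $k\to\infty$ and $\sup_t\norm{\bu^\nu-\bU_k}\to0$. By Poincar\'e's inequality, $p^\nu-P_k\to0$ in $L^2(0,T;H^1(\Omega\cap\{|\bx|<R\}))$ for every large $R$. Both differences are also bounded in these norms over all $\nu\le\nu_1$. Thus \eqref{jets} gives the energy bound and \eqref{bound}. Since the supports of $\bU_k$ and $P_k$ shrink to the wall, \eqref{conv} holds with $\bu=\bzed$ and $p=0$. By the trace theorem,
\[
p^\nu_w+1=(p^\nu-P_k)|_\Sigma\to0\quad\text{in }L^2(\Sigma).
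\]
This completes the proof. \qed

\end{document}
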